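\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\SW}{\mathrm{sw}}
\newcommand{\SE}{\mathrm{se}}
\newcommand{\NW}{\mathrm{nw}}
\newcommand{\NE}{\mathrm{ne}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
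\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Extension varieties of marked surfaces]{Extension Varieties in Cluster Categories of Marked Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the cluster category of a marked surface, the extension space between two collections of arcs has one coordinate for each crossing. In this paper we study the varieties formed by all extensions with a given middle term. We consider two rigid objects whose arcs have separated endpoints and whose crossings all have the same sign. We show that their extension varieties are the torus orbits of symplectic leaves of a Poisson bracket which counts rectangles in the surface. Our main result is that, whenever the middle term consists of arcs, with any number of crossings and self-crossings, the ring of functions on the extension variety is itself an upper cluster algebra. For a grid of arcs in a disc these varieties are open positroid varieties, so the result extends the existence of cluster structures on the latter to surfaces of any genus.
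\end{abstract}

\maketitle

\section{Introduction}

Cluster algebras were defined by Fomin and Zelevinsky \cite{FZ}. Those attached to an unpunctured marked surface $(S,\M)$ are categorified by the cluster category $\C=\C(S,\M)$ of \cite{A}, whose indecomposable objects are string objects, given by generalised arcs, and band objects, given by closed curves \cite{BZ}. Extensions in $\C$ are governed by crossings. By \cite{ZZZ}, crossings count the dimension of $\Ext^1_\C$ between string objects, and \c{C}anak\c{c}\i{} and Schroll \cite{CS} constructed triangles whose middle terms are obtained by smoothing one crossing. Bases of this kind were later found for all gentle algebras \cite{BDMTY,CPS}.

A basis says little about the middle term of a linear combination of its elements. For objects $X,Y,E$ of $\C$ we therefore consider the \emph{extension variety}
$$V_E=\{\,\varepsilon\in \Ext^1_\C(Y,X)\mid \text{there is a triangle } X\to E\to Y\xrightarrow{\varepsilon}X[1]\,\}.$$
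These varieties partition $V=\Ext^1_\C(Y,X)$. In the present paper we show that, for a large class of pairs on any surface, they carry cluster structures of their own.

We assume that $X$ and $Y$ are rigid, that the endpoints of their arcs are separated, and that the arcs can be oriented so that all crossings have the same sign. We call such a pair \emph{coherent}, see Definition~\ref{coherent}. The space $V$ has a coordinate $x_p$ for each crossing $p$, and a torus $H$ acts on it by rescaling the summands of $X$ and $Y$. In Section~\ref{squares} we define a Poisson bracket on $V$ by counting rectangles with sides on $X$ and $Y$. Our first result is that this bracket detects middle terms.

\medskip
\noindent\textbf{Theorem~\ref{leaves}.} \emph{For a coherent pair, the non-empty varieties $V_E$ are smooth and irreducible, and they are exactly the $H$-orbits of symplectic leaves of $V$.}
\medskip

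Our main result is the following. The arcs of $E$ may cross each other and themselves.

\medskip
\noindent\textbf{Theorem~\ref{main}.} \emph{Let $(X,Y)$ be a coherent pair and let $E$ be a direct sum of string objects with $V_E\neq\emptyset$.}
\begin{enumerate}
\item \emph{There are a set $D$ of crossings and an open immersion $(\CC^*)^D\to V_E$, given by Laurent polynomials with non-negative coefficients, in whose coordinates the bracket is log-canonical.}
\item \emph{The ring of regular functions on $V_E$ is an upper cluster algebra of full rank. It is compatible with the bracket, and the torus in \emph{(1)} is one of its cluster tori.}
\end{enumerate}
\medskip

If $X$ and $Y$ form a rectangular grid in a disc, then $V$ is a space of matrices with its standard bracket, and the $V_E$ are the open positroid varieties in the big cell of a Grassmannian \cite{BGY,GY1}. Cluster structures on these were established by Galashin and Lam \cite{GL}, and later on all braid varieties in \cite{CGGLSS,GLSS}. Gekhtman, Shapiro and Vainshtein \cite{GSV2} constructed cluster structures for non-standard brackets on matrices, in which rows and columns are glued along Belavin--Drinfeld data, see also \cite{BD26}. Goodearl and Yakimov \cite{GY2} treated a large class of iterated Poisson--Ore extensions, see also \cite{LLM}, and Liu and Voloshyn \cite{LV} conjecture a general statement for deformations of log-canonical brackets. This second group of results concerns the whole space or its open leaf. Theorem~\ref{main} applies to leaves of any codimension, on any surface. In this generality there need be no ordering of the crossings which increases along all arcs, so the usual inductions along a word or a tower of Ore extensions are not available.

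The principle that symplectic leaves in an extension space record middle terms is due to Feigin and Odesskii for elliptic curves \cite{FO}, see also \cite{CKS}. Hua and Polishchuk \cite{HP} showed that on cycles of projective lines it produces positroid varieties, and Lekili and Polishchuk \cite{LP} obtained solutions of the associative Yang--Baxter equation by counting rectangles in square-tiled surfaces. Theorem~\ref{leaves} is an analogue of these results for cluster categories.

The proof of Theorem~\ref{main} has three parts. Passing to modules over a Jacobian algebra, we show that every divisor on $V_E$ is principal. We then construct the torus by a version of Cauchon's deleting derivations algorithm \cite{C,LL}. The new points here are that pivots can be taken at the ends of diagonals, and that a vanishing pivot forces a whole block of crossings to vanish. Finally, in the spirit of \cite{GHK}, we show that every divisor outside the torus arises from a mutation.

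We do not treat non-coherent pairs, and Theorem~\ref{main} does not cover middle terms with band summands, see Question~\ref{question}. Unlike \cite{GL}, we give no combinatorial rule for the quivers and make no claim that the cluster algebra equals the upper cluster algebra.

\section{Background on cluster categories, cluster algebras and square complexes}

We work over $\CC$ throughout.

\subsection{Gentle algebras from triangulations}\label{gentle}

Let $S$ be a compact oriented surface and $\M\subset\partial S$ a finite set meeting every boundary component. A triangulation $T$ of $(S,\M)$ defines a gentle Jacobian algebra $J$, whose quiver has a vertex for each arc of $T$ and an arrow for each angle between two arcs in a triangle \cite{ABCP}. The composition of two arrows in one triangle is zero. We regard $J$-modules as representations, with the convention that the projective at a sink is simple. A generalised arc $\alpha\notin T$ defines a string module $M(\alpha)$, with a basis indexed by the crossings of $\alpha$ with $T$.

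By \cite{CB}, the space $\Hom_J(M(\alpha),M(\beta))$ has a basis of \emph{graph maps}. Each of them identifies a substring giving a quotient of $M(\alpha)$ with a substring giving a submodule of $M(\beta)$. Unless both strings stop at the same end of this common substring, the arcs cross \cite[Proposition 3.3]{CS}. Hence we have the following description.

\begin{itemize}
\item[(G)] If $\alpha$ and $\beta$ are simple arcs which do not cross, the graph maps $M(\alpha)\to M(\beta)$ are the identity, when $\alpha=\beta$, and one map for each pair of distinct ends of $\alpha$ and $\beta$ in the same corner of a triangle such that $\beta$ leaves to the left of $\alpha$. This map identifies the longest common initial substrings and kills the other basis vectors.
\end{itemize}
The side that occurs in (G) depends only on the convention for the arrows. We call it \emph{left}.

\subsection{Cluster categories}\label{categories}

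A triangulation $T$ is a cluster-tilting object of $\C$. The functor $F=\Hom_\C(T[-1],-)$ induces an equivalence $\C/\add T\simeq\operatorname{mod}J$, and sends the string object $\alpha\notin T$ to $M(\alpha)$, see \cite{A,BZ,KZ}. By Amiot's appendix to \cite{CS}, the labelling of string objects by arcs may be taken independent of $T$.

We use the index $\ind$ with respect to $T[-1]$. It is additive on direct sums and distinguishes the objects of $\add T$. Moreover $\ind E=\ind X+\ind Y$ for every triangle $X\to E\to Y\to X[1]$ in which $FE\to FY$ is surjective \cite[Proposition 2.2]{P}.

\begin{Definition}\label{coherent}
Let $X$ and $Y$ each be a direct sum of pairwise non-crossing simple arcs. The pair $(X,Y)$ is \emph{coherent} if
\begin{enumerate}
\item all endpoints of the arcs of $X\oplus Y$ are distinct, and consecutive endpoints along the boundary are separated by at least two other marked points;
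\item the arcs can be oriented so that, in minimal position, $Y$ crosses $X$ from right to left at every crossing.
\end{enumerate}
\end{Definition}

Condition (1) mainly asks for distinct endpoints, since marked points can be added to the boundary as in \cite[Section 4]{CS}. An arc with no crossing splits off every middle term, so we assume that there are no such arcs. We say that $X$ runs \emph{east} and $Y$ runs \emph{north}.

\subsection{Upper cluster algebras}\label{upper}

A \emph{seed} consists of algebraically independent elements $A_1,\dots,A_d$ and an integer $d\times l$ matrix $(b_{ji})$ whose top $l\times l$ part is skew-symmetrizable. Mutation at $i\le l$ replaces $A_i$ by
$$A_i'=A_i^{-1}\Bigl(\prod_{b_{ji}>0}A_j^{b_{ji}}+\prod_{b_{ji}<0}A_j^{-b_{ji}}\Bigr)$$
and changes the matrix as in \cite{FZ}. The \emph{upper cluster algebra} is the intersection of the Laurent polynomial rings of all seeds obtained by iterated mutation. In particular, frozen variables are inverted. If the matrix has full rank $l$, it suffices to intersect over the initial seed and its $l$ neighbours \cite[Corollary 1.9]{BFZ}.

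A Poisson bracket is \emph{compatible} if it is log-canonical in every seed, that is, if $\{A_i,A_j\}\in\CC A_iA_j$. By \cite{GSV1} this holds if it is log-canonical in the initial seed and the monomials $\hat y_i=\prod_jA_j^{b_{ji}}$ satisfy $\{\hat y_i,A_j\}=d_i\delta_{ij}\hat y_iA_j$ with $d_i>0$.

\subsection{Square complexes}\label{squares}

In this section we encode the crossings of a coherent pair and prove Proposition~\ref{jacobi}, which is used in Sections 3 and 4.

\begin{Definition}
A \emph{square complex} $\Sigma$ is a finite set $P$ of \emph{vertices} together with
\begin{enumerate}
\item a partition into \emph{rows}, each totally ordered from west to east, and a partition into \emph{columns}, each totally ordered from south to north; we write $r(p)$ and $u(p)$ for the successors of $p$ in its row and column, when they exist;
\item a subset $\Sq\subset P$ such that $ru(p)$ and $ur(p)$ exist and are equal for all $p\in\Sq$.
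\end{enumerate}
Each $p\in\Sq$ gives a \emph{square} with corners $p$, $r(p)$, $u(p)$, $ru(p)$.
\end{Definition}

A row and a column may meet many times. The square complex of a coherent pair has the crossings as vertices, the arcs of $X$ as rows and the arcs of $Y$ as columns. A crossing lies in $\Sq$ if the component of $S\setminus(X\cup Y)$ to its north-east is a quadrilateral with all four corners at crossings.

A \emph{rectangle} is a map $R\colon([a,b]\times[c,d])\cap\mathbb Z^2\to P$, taken up to translation, such that $R(i+1,j)=rR(i,j)$ and $R(i,j+1)=uR(i,j)$, and such that $R(i,j)\in\Sq$ whenever $i<b$ and $j<d$. It need not be injective. It is \emph{proper} if its width $b-a$ and height $d-c$ are positive. We denote its corners by $\SW,\SE,\NW,\NE$, and write $R\colon p\to q$ for a proper rectangle with $\SW=p$ and $\NE=q$. Since $r$ and $u$ are injective, two rectangles placed in $\mathbb Z^2$ which agree at one point agree wherever both are defined. We use this freely.

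Put $\CC[\Sigma]=\CC[x_p: p\in P]$, and for a proper rectangle $R$ put
$$x_R=x_{\NW}x_{\SE},\qquad y_R=\frac{x_{\NW}x_{\SE}}{x_{\SW}x_{\NE}}.$$
The monomial $y_R$ is the product of the monomials of the squares of $R$. Let $\omega_r(p,q)$ be $1$ if $q$ is east of $p$ in the same row, $-1$ if it is west of $p$ in the same row, and $0$ otherwise. Define $\omega_u$ likewise for columns, with $1$ for north, and put $\omega=\omega_r+\omega_u$. We set
\begin{equation}\label{bracket}
\{x_p,x_q\}=\omega(p,q)\,x_px_q+2\sum_{R\colon p\to q}x_R-2\sum_{R\colon q\to p}x_R .
\end{equation}
The torus $H$ which rescales each row and each column preserves \eqref{bracket}. The \emph{leaf fields} are the vector fields $\{x_p,-\}$ together with the vector fields of the action of $H$.

\begin{Proposition}\label{jacobi}
Formula \eqref{bracket} defines a Poisson bracket on $\CC[\Sigma]$.
\end{Proposition}

\begin{proof}
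Write $\partial_p=\partial/\partial x_p$ and $\xi_p=x_p\partial_p$. The bivector is $\Pi_0+\Pi_1$, where $\Pi_0$ is log-canonical and
$$\Pi_1=2\sum_Rx_R\,\partial_{\SW}\wedge\partial_{\NE}=2\sum_Ry_R\,\xi_{\SW}\wedge\xi_{\NE}.$$
In a frame of coordinate vector fields, the Jacobiator of $\sum f\,a\wedge b$ is $\sum\{f,-\}\wedge a\wedge b$. In the frame $(\xi_p)$ we see that the part quadratic in $\Pi_0$ vanishes and that the mixed part is
\begin{equation}\label{mixed}
4\sum_Ry_R\Bigl(\sum_{\text{north, east}}\xi_p-\sum_{\text{south, west}}\xi_p\Bigr)\wedge\xi_{\SW}\wedge\xi_{\NE}.
\end{equation}
Here $p$ runs over the non-corner positions on the indicated sides of $R$.

We compute the part quadratic in $\Pi_1$ in the frame $(\partial_p)$. It has a term whenever the corner $\NW$ or $\SE$ of one proper rectangle is the corner $\SW$ or $\NE$ of another. The two rectangles then abut along a side, and their union is an L-shape or a rectangle.

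An L-shape is such a union in exactly two ways. Number the vertical and horizontal lines through its corners by $1,2,3$, from the west and from the south, and write $ij$ for the position on the $i$th vertical and $j$th horizontal line. If the north-east part is missing, the two terms are
$$4x_{13}x_{22}x_{31}(\partial_{23}\wedge\partial_{11}\wedge\partial_{32}+\partial_{32}\wedge\partial_{11}\wedge\partial_{23})=0.$$
If the south-east part is missing, they are
$$4x_{13}x_{21}x_{32}(\partial_{33}\wedge\partial_{11}\wedge\partial_{22}-\partial_{11}\wedge\partial_{22}\wedge\partial_{33})=0.$$
The other two L-shapes are symmetric to these.

If a rectangle $R$ is divided by a vertical line from $p$ on its south side to $q$ on its north side, the halves have two common corners, which contribute $4y_R(\xi_p-\xi_q)\wedge\xi_{\SW}\wedge\xi_{\NE}$. Horizontal divisions are symmetric. Together these terms cancel \eqref{mixed}.
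\end{proof}

\section{Extension varieties and the Jacobian algebra}

From now on $(X,Y)$ is a coherent pair with square complex $\Sigma$, and $V=\Ext^1_\C(Y,X)$.

\subsection{Middle terms as quotient modules}

Let $c$ be an arc of $Y$. Moving one endpoint of $c$ to the next marked point on a given side of $c$ gives an arc which bounds a triangle with $c$ and a boundary segment. The two choices of endpoint give opposite arrows. Let $c^-$ on the west side and $c^+$ on the east side be the choices for which the arrow points to $c$. By Definition~\ref{coherent}(1), all the arcs $c,c^-,c^+$ are distinct and compatible. Complete them to a triangulation $T$. Each $c$ is then a sink, and its only arrows are $c^-\to c\leftarrow c^+$.

Put $M=FX$. No arc of $X$ ends in a triangle adjacent to $Y$. Hence the maps $M_{c^\pm}\to M_c$ are isomorphisms, and we use them to identify the three spaces. They have a basis $e_p$ indexed by the crossings on $c$. Since $F(c[-1])$ is the simple projective at $c$, we have
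$$V=\Hom_\C(Y[-1],X)=\bigoplus_cM_c .$$
We write its elements as $m=(m_c)$, with $m_c=\sum_{p\in c}x_pe_p$. This identifies $\CC[V]$ with $\CC[\Sigma]$. Let $E_m$ be the middle term of $m$, and put $Q_m=M/\bigoplus_c\CC m_c$.

\begin{Lemma}\label{quotient}
We have $E_m\cong E_{m'}$ if and only if $Q_m\cong Q_{m'}$. Moreover, $E_m$ is a sum of string objects if and only if $Q_m$ is a sum of string modules.
\end{Lemma}

\begin{proof}
Apply $F$ to $Y[-1]\to X\to E_m\to Y$. Since $FY=0$, we get $FE_m\cong Q_m$. Thus $Q_m$ determines $E_m$ up to a summand in $\add T$. This summand is determined by $\ind E_m=\ind X+\ind Y$.
\end{proof}

\begin{Proposition}\label{smooth}
A non-empty variety $V_E$ is locally closed, smooth and irreducible. Its tangent space at $m$ consists of the vectors $v$ for which there is $\varphi\in\Hom_J(M,Q_m)$ such that $\varphi(m_c)$ is the class of $v_c$ for all $c$. If $E$ is a sum of string objects, then every divisor on $V_E$ is principal.
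\end{Proposition}

\begin{proof}
Put $Q=FE$ and $G=\Aut(Q)$. The dimension vector of $Q$ determines which $m_c$ are non-zero. On the corresponding locally closed subset of $V$, the family $Q_m$ is given locally by morphisms to a module variety. By Lemma~\ref{quotient}, $V_E$ is the preimage of the orbit of $Q$, and we give it this scheme structure. The scheme $I$ of isomorphisms $Q_m\cong Q$ is then a principal $G$-bundle over $V_E$.

A point of $I$ is a surjection $\pi\colon M\to Q$ together with a generator $m_c$ of each $\ker\pi_c$. Thus $I$ is a torus bundle over an open subset of the vector space $\Hom_J(M,Q)$. In particular it is smooth and irreducible, and its divisors are principal. So $V_E$ is smooth and irreducible. Differentiating $\pi(m)=0$ gives the tangent space.

Now let $Q$ be a sum of string modules. For a side $\tau\in T$ of a triangle $\Delta$ and a module $N$, let $K_{\tau,\Delta}(N)$ be the kernel of the arrow of $\Delta$ leaving $\tau$, modulo the image of the arrow of $\Delta$ entering $\tau$. Missing arrows count as zero. On a string module this functor counts the ends of the arc in the corner of $\Delta$ opposite $\tau$.

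If $\Delta$ is not adjacent to $Y$, then $K_{\tau,\Delta}(Q_m)=K_{\tau,\Delta}(M)$. This has dimension at most one, because the endpoints of $X$ are distinct. If $\Delta$ has sides $c$ and $c^\pm$, then $K_{c,\Delta}(Q_m)=0$ and $K_{c^\pm,\Delta}(Q_m)=\CC m_c$. Hence every indecomposable summand $Q_i$ of $Q$ has multiplicity one, and there is a functor $K$ of this kind for which $K(Q)=K(Q_i)$ is a line. The group $G$ is an extension of $\prod_i\CC^*$ by a unipotent group, and acts on this line by the $i$th character. Applying $\pi$ to a fixed generator of $K(M)$, or to $m_c$, gives an invertible function on $I$ with this character. So every character of $G$ is the weight of an invertible function on $I$.

A divisor on $V_E$ pulls back to the divisor of a rational function on $I$. As $G$ is connected, this function is semi-invariant. Dividing by an invertible function of the same weight, we obtain a function which descends to $V_E$ and defines the divisor.
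\end{proof}

\subsection{Tangent spaces}

Let $M^\circ$ be the restriction of $M$ to the vertices not in $Y$. It is a module over the Jacobian algebra of the surface cut along $Y$. An endomorphism $\varphi$ of $M^\circ$ gives endomorphisms $\varphi_c^\pm$ of $M_{c^\pm}=M_c$. We write $\varphi^\pm(q,p)$ for the coefficient of $e_q$ in $\varphi_c^\pm(e_p)$. Two vertices of a column, possibly equal, are \emph{parallel} if they are the ends of the west side of a rectangle of width one.

\begin{Lemma}\label{endo}
A family $(\varphi_c^\pm)$ comes from an endomorphism of $M^\circ$ if and only if
\begin{enumerate}
\item $\varphi^+(q,p)=\varphi^-(rq,rp)$ whenever $p$ and $q$ are parallel;
\item $\varphi^+(q,p)=0$ if $q$ is south of $p$ and they are not parallel;
\item $\varphi^-(q,p)=0$ if $q$ is north of $p$ and they are not the image under $r$ of a parallel pair.
\end{enumerate}
\end{Lemma}

\begin{proof}
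The module $M^\circ$ is the sum of the string modules of the segments into which $Y$ cuts $X$. To view a segment as an arc of the cut surface, slide each end on a side of $c$ to the corner opposite $c^\pm$. These arcs are simple and do not cross, so (G) applies. Two segments give the same arc exactly when they are the south and north sides of a rectangle of width one. The identity maps between such segments give the pairs of entries in (1). The identity of a first or last segment of a row gives a single diagonal entry.

The remaining graph maps come from two different arcs with ends on the same side of some $c$. Each gives a single entry, since two strings which agree as far as another vertex of the form $c^\pm$ are equal. Left is north for segments leaving $c$ eastwards, and south for segments leaving it westwards. These maps therefore give exactly the other entries allowed by (2) and (3).
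\end{proof}

\begin{Theorem}\label{leaves}
The tangent space of $V_E$ at every point is spanned by the leaf fields. Consequently, the non-empty varieties $V_E$ are exactly the $H$-orbits of symplectic leaves of $V$, and they are smooth and irreducible.
\end{Theorem}

\begin{proof}
A homomorphism $M\to Q_m$ is an endomorphism $\varphi$ of $M^\circ$ such that each $\varphi_c^+-\varphi_c^-$ has image in $\CC m_c$. By Proposition~\ref{smooth}, the tangent space is spanned by the column rescalings and the vectors $\frac12(\varphi^++\varphi^-)m$.

For a vertex $p$ we construct such a family $\varphi_p^\pm$, starting from zero and using all rectangles, proper or not.
\begin{itemize}
\item For each rectangle with $\SW=p$, let $a=x_{\NW}$ if its height is positive and $a=x_p/2$ otherwise. Add $a$ to $\varphi_p^+(\NE,\SE)$ and, if the width is positive, also to $\varphi_p^-(\NE,\SE)$.
\item For each rectangle with $\NE=p$, let $a=x_{\SE}$ if its height is positive and $a=x_p/2$ otherwise. Subtract $a$ from $\varphi_p^-(\SW,\NW)$ and, if the width is positive, also from $\varphi_p^+(\SW,\NW)$.
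\end{itemize}
A rectangle extends one step east exactly when the ends of its east side are parallel, and similarly to the west. So the conditions of Lemma~\ref{endo} hold. Only rectangles of width zero contribute to $\varphi_p^+-\varphi_p^-$. This difference sends $e_p$ to $m_c$, where $p\in c$, and kills the other basis vectors. Comparing with \eqref{bracket}, the coefficient of $e_q$ in $\frac12(\varphi_p^++\varphi_p^-)m$ is $\frac12\{x_p,x_q\}$.

After subtracting a linear combination of the $\varphi_p$ from any $\varphi$, we may assume that $\varphi^+=\varphi^-$. By Lemma~\ref{endo}, a non-zero entry $\varphi(q,p)$ with $q$ north of $p$ would then propagate westwards indefinitely, and one with $q$ south of $p$ would propagate eastwards. Rows are finite, so $\varphi$ is diagonal and constant along rows. These families give the row rescalings. This proves the first statement, and the second follows because $V_E$ is connected.
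\end{proof}

Let $\pos(p)\in\{1,2,\dots\}$ be the position of $p$ in its row. The \emph{twist} is the action $x_p\mapsto\lambda^{\pos(p)}x_p$ of $\CC^*$ on $V$. It fixes every $y_R$.

\begin{Lemma}\label{twist}
If $E$ is a sum of string objects, then the twist preserves $V_E$.
\end{Lemma}

\begin{proof}
Let $m'$ be the twist of $m$ by $\lambda$. Let $g\in\Aut(M^\circ)$ act by $\lambda^k$ on the segment after the $k$th crossing of each row, for $k\ge0$. Then $g_c^+=\lambda g_c^-$ and $g_c^+m_c=m'_c$. So $g$ identifies $Q_m$ with the module obtained from $Q_{m'}$ by multiplying all arrows $c^+\to c$ by $\lambda^{-1}$. Rescaling arrows does not change the isomorphism class of a string module. Now apply Lemma~\ref{quotient}.
\end{proof}

\section{Cluster structures on extension varieties}

\begin{Theorem}\label{main}
Let $(X,Y)$ be a coherent pair and let $E$ be a direct sum of string objects with $V_E\ne\emptyset$.
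\begin{enumerate}
\item There are a set $D$ of crossings and an open immersion $(\CC^*)^D\to V_E$ under which each $x_p$ is a Laurent polynomial with non-negative coefficients in the coordinates $(t_q)_{q\in D}$, and $\{t_p,t_q\}=\omega(p,q)t_pt_q$.
\item The ring $\mathcal O(V_E)$ is the upper cluster algebra of a seed of full rank whose Laurent polynomial ring is $\CC[t_q^{\pm1}:q\in D]$. The bracket \eqref{bracket} is compatible with it.
\end{enumerate}
\end{Theorem}

The proof is given in Section~\ref{proof}. We first compare the theorem with the classical case.

\begin{Corollary}\label{disc}
If $S$ is a disc, then $\mathcal O(V_E)$ is an upper cluster algebra for every middle term $E$ of a coherent pair.
\end{Corollary}

\begin{proof}
The cluster category of a disc has no band objects.
\end{proof}

\begin{Remark}
For a grid of horizontal and vertical chords, \eqref{bracket} is the standard bracket
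$$\{x_{ij},x_{kl}\}=\bigl(\operatorname{sgn}(k-i)+\operatorname{sgn}(l-j)\bigr)x_{il}x_{kj}$$
on matrices. Its $H$-orbits of leaves are open positroid varieties \cite{BGY,GY1}, and in this case Corollary~\ref{disc} is known from \cite{GL}. At the other extreme, every connected square complex comes from a coherent pair: thicken the graph formed by its rows and columns, fill in the squares, and add enough marked points.
\end{Remark}

\begin{Question}\label{question}
If $E$ has band summands, does $V_E$ carry a generalised cluster structure, with exchange polynomials depending on the band parameters? What replaces Theorem~\ref{main} when the crossings cannot all be given the same sign?
\end{Question}

\subsection{Proof of Theorem~\ref{main}}\label{proof}

By Theorem~\ref{leaves}, the ideal $\fp$ of the closure of $V_E$ is a Poisson prime ideal. We simplify the pair $(\Sigma,\fp)$ step by step, always working at a vertex $z\notin\Sq$. If $x_z\notin\fp$ we remove a square by a birational change of coordinates. If $x_z\in\fp$ we remove some vertices. The absence of bands will ensure that this ends in a torus. We then identify the divisors outside this torus.

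\subsubsection{A non-zero crossing}

In the next two lemmas $\Sigma$ is any square complex.

\begin{Lemma}\label{eliminate}
Let $z\notin\Sq$ be the north-east corner of a square $s$, and let $\Sigma'$ be obtained by removing $s$. There is a Poisson isomorphism
$$\Phi\colon\CC[\Sigma][x_z^{-1}]\longrightarrow\CC[\Sigma'][x_z^{-1}]$$
such that each $\Phi(x_p)$ has non-negative coefficients and $\Phi(x_p)=x_p$ for $p\notin\Sq$. It commutes with every rescaling of the variables that fixes all the $y_R$.
\end{Lemma}

\begin{proof}
Define a derivation $N$ by $N(x_p)=x_z^{-1}\sum_{R\colon p\to z}x_R$. It kills $x_p$ for $p\notin\Sq$.

We first show that $N$ is locally nilpotent. Let $n(p)$ be the number of rectangles $p\to z$. Take such a rectangle $R$, with corners $a=\NW$ and $b=\SE$. A rectangle $a\to z$ cannot be wider than $R$, since $z\notin\Sq$. It cannot have the same width, since $z$ occurs only once in its column. Extending it southwards inside $R$ therefore gives a rectangle $p\to z$ narrower than $R$. In the same way a rectangle $b\to z$ gives one wider than $R$. Hence $n(a)+n(b)<n(p)$. So $N$ strictly lowers degrees for the non-negative grading $\deg x_p=n(p)$, in which $x_z$ has degree zero. We put $\Phi=e^N$. It remains to show that $\Phi$ is Poisson.

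Let $\rho(p)$ be $1$ if $p$ is west of $z$ in its row, $\frac12$ if $p=z$, and $0$ otherwise. Define $\kappa(p)$ likewise, with south in place of west. Give $x_p$ the weight $\rho(p)+\kappa(p)$, and let $\sigma$ be the derivation which multiplies a monomial by its weight. Adding the contributions of the four sides of a square $s'$, we find that $y_{s'}$ has weight
$$\delta_{z,\NE(s')}-\delta_{z,\SW(s')}.$$
This is $1$ for $s'=s$ and $0$ for all other squares. So the weight of $y_R$ is the number of times that $s$ occurs in $R$. Thus the bracket of $\Sigma$ is the sum of the bracket of $\Sigma'$, which preserves weights, and of terms which raise weights.

A rectangle $p\to z$ contains $s$ exactly once. Indeed, another occurrence would put $z$ in $\Sq$, or put it twice in one row or column. Hence $[\sigma,N]=N$, and so $e^{-N}\sigma e^N=\sigma+N$.

Let $h$ be the sum of the fields of $H$ which rescale the row and the column of $z$. By \eqref{bracket},
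$$2(\sigma+N)=x_z^{-1}\{-,x_z\}+h.$$
By Proposition~\ref{jacobi} the right-hand side is a derivation of the bracket. Therefore $\sigma$ is a derivation of the transported bracket $e^N\{e^{-N}f,e^{-N}g\}$, which thus preserves weights. Since $N$ raises weights, the transported bracket differs from that of $\Sigma'$ only by terms which raise weights. The two are therefore equal.
\end{proof}

\subsubsection{A zero crossing}

\begin{Lemma}\label{contract}
Let $\fp\subset\CC[\Sigma]$ be a Poisson prime ideal containing $x_z$ for some $z\notin\Sq$. There are a set $B$ of vertices containing $z$, and a square complex $\Sigma'$ on $P\setminus B$ with the induced rows and columns, such that
\begin{enumerate}
\item $x_p\in\fp$ for all $p\in B$;
\item setting these variables to zero is a Poisson homomorphism $\CC[\Sigma]\to\CC[\Sigma']$;
\item every proper rectangle of $\Sigma'$ has the same corners as a proper rectangle of $\Sigma$.
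\end{enumerate}
\end{Lemma}

\begin{proof}
Put $Z=\{p:x_p\in\fp\}$. Call a proper rectangle \emph{live} if $\NW,\SE\notin Z$. Call a rectangle, proper or not, \emph{null} if $\NE=z$ and all its vertices lie in $Z$. The single vertex $z$ is a null rectangle.

\smallskip
\emph{Step 1: a vertex $c$ of a null rectangle is not the corner $\SW$ or $\NE$ of a live rectangle.}

We may assume that the null rectangle has domain $[0,i]\times[0,j]$, with $c$ at the origin. Since $z\notin\Sq$, a rectangle with $\SW=c$ has width at most $i$ or height at most $j$. So it is not live.

Suppose that $c$ is the corner $\NE$ of a live rectangle, and choose such an example with $i+j$ minimal. Let $w$ and $h$ be the distances from $c$ to the first vertices outside $Z$ to its west and south. They span a live rectangle $R_0\colon q\to c$, which is contained in every live rectangle with $\NE=c$. Modulo $\fp$, the element $\{x_q,x_c\}\in\fp$ is twice the sum of the $x_R$ over the live rectangles $q\to c$. As $x_{R_0}\notin\fp$, there is a second one, $R_1$.

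Place $R_0$ on $[-w,0]\times[-h,0]$ and $R_1$ on $[-w,\alpha]\times[-h,\beta]$, so that their corners $q$ coincide. Then $R_1$ takes the value $c$ at both $(0,0)$ and $(\alpha,\beta)$. No vertex occurs twice in a row or column, so $\alpha,\beta>0$. By the first paragraph, $\alpha\le i$ or $\beta\le j$, and by symmetry we may assume the latter. The restriction of $R_1$ to $[-w,0]\times[-h,\beta]$ is live, since it shares its corner $\NW$ with $R_1$ and its corner $\SE$ with $R_0$. Its corner $\NE$ is the corner $\SW$ of the smaller null rectangle on $[0,i]\times[\beta,j]$. This contradicts minimality.

\smallskip
\emph{Step 2: there is a null rectangle whose corner $\SW$ is not the north-east corner of a square.}

Suppose not, and take a maximal null rectangle, on $[0,i]\times[0,j]$. Every vertex on its west and south sides is the north-east corner of a square, so it extends to a rectangle on $[-1,i]\times[-1,j]$. By maximality there are positions $(-1,j')$ and $(i',-1)$, with $i',j'\ge0$, whose vertices are outside $Z$. The restriction to $[-1,i']\times[-1,j']$ is then live, contrary to Step 1.

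\smallskip
\emph{Step 3: construction of $\Sigma'$.}

Let $R_*$ be a rectangle as in Step 2, and let $B$ be its set of vertices. Let $W$ be a proper rectangle on $[0,w]\times[0,h]$ with $\NW,\SE\notin B$. Suppose that $W$ takes a value in $B$ at some position. Place $R_*$ on a domain $[a,b]\times[c,d]$ so that it agrees with $W$ there. There is no square north-east of $R_*$, so $b\ge w$ or $d\ge h$. There is no square south-west of it, so $a\le0$ or $c\le0$.

If $b\ge w$ and $c\le0$, then the corner $\SE$ of $W$ lies in $B$. If $d\ge h$ and $a\le0$, then its corner $\NW$ does. In the two remaining cases $R_*$ meets $W$ in complete horizontal or vertical lines of $W$. Thus $W^{-1}(B)$ is a union of such lines, none of which is a side of $W$.

In particular no corner of $W$ lies in $B$, so the $x_p$ with $p\in B$ generate a Poisson ideal. Take as squares of $\Sigma'$ the proper rectangles of $\Sigma$ whose only positions outside $B$ are their four corners. Deleting the lines of $W^{-1}(B)$ turns $W$ into a proper rectangle of $\Sigma'$. Conversely, the rectangles of $\Sigma$ which represent the squares of a proper rectangle of $\Sigma'$ fit together along their common sides. These constructions are mutually inverse and preserve corners, which proves (2) and (3).
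\end{proof}

\subsubsection{The open torus}

We now prove Theorem~\ref{main}(1). Start with the ideal $\fp$ of the closure of $V_E$. If some $z\notin\Sq$ has $x_z\in\fp$, apply Lemma~\ref{contract}. Otherwise, if some $z\notin\Sq$ is the north-east corner of a square, apply Lemma~\ref{eliminate}. In both cases transport $\fp$ to $\CC[\Sigma']$. Each step removes vertices, or keeps the vertices and removes a square, so the process stops.

All steps commute with $H$ and with the twist, whose weights still increase strictly along rows. They preserve the function field of $V_E$ and its bracket. By Theorem~\ref{leaves}, a rational function on $V_E$ which is $H$-invariant and Poisson central is constant. Lemma~\ref{twist} therefore gives the following.
\begin{itemize}
\item[($*$)] No non-zero rational function on $V_E$ is $H$-invariant, Poisson central and of non-zero weight for the twist.
\end{itemize}

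Consider the final complex, and call its vertex set $D$. A vertex $p\notin\Sq$ now has $x_p\notin\fp$ and is not the north-east corner of a square. In particular $\{x_p,x_q\}=\omega(p,q)x_px_q$ for all $q$, and $ru$ permutes $\Sq$.

Call a non-empty set $A\subset D$ a \emph{staircase} if $ur$ is defined on $A$ and $ur(A)=A$. Put
$$f_A=\prod_{p\in A}\frac{x_p}{x_{r(p)}}=\prod_{p\in A}\frac{x_{ur(p)}}{x_{r(p)}}.$$
The two expressions show that $f_A$ is $H$-invariant and of negative weight for the twist. It is central for the log-canonical part of the bracket, because
$$\omega_r(p,q)-\omega_r(rp,q)=\delta_{q,p}+\delta_{q,rp},\qquad \omega_u(urp,q)-\omega_u(rp,q)=-\delta_{q,urp}-\delta_{q,rp}.$$

\smallskip
\emph{There are no squares.} Otherwise let $C$ be a cycle of $ru$ on $\Sq$. If $p\in C$ and $u(p)\in\Sq$, then $ru(u(p))=u(ru(p))$. So $u(C)$ is either another cycle or disjoint from $\Sq$. The same holds for $r(C)=u^{-1}(C)$. Since columns are finite, there are sets $C_0,\dots,C_{n+1}$ with $u(C_k)=C_{k+1}$ and $r(C_{k+1})=C_k$, such that $C_1,\dots,C_n$ are cycles while $C_0$ and $C_{n+1}$ are disjoint from $\Sq$. The sets $C_1,\dots,C_{n+1}$ are staircases, and
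$$f_{C_1}\cdots f_{C_{n+1}}=\prod_{p\in C_{n+1}}x_p\Big/\prod_{p\in C_0}x_p$$
involves only vertices outside $\Sq$. It is therefore a non-zero central function on $V_E$, contrary to ($*$).

\smallskip
The bracket is thus log-canonical, and $\fp$ contains no variable. By ($*$) there are no staircases.

\smallskip
\emph{The leaf fields span the tangent spaces of $(\CC^*)^D$.} Suppose that $\sum_p\mu_p\,d\log x_p$ annihilates them. Then $\mu$ sums to zero along every row and column, and $\sum_q\omega(q,p)\mu_q=0$ for all $p$. Let $a(p)$ be the sum of $\mu$ over $p$ and the vertices west of it in its row. Define $b(p)$ likewise, using the vertices south of $p$. The last equation reads $a(p)+b(p)=\mu_p$, that is,
$$a(p)=-b(u^{-1}p),\qquad b(p)=-a(r^{-1}p),$$
where undefined terms are zero. So $r^{-1}u^{-1}$ maps the support of $a$ injectively to itself. This support is not a staircase, so it is empty and $\mu=0$.

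\smallskip
The leaf fields are tangent to the zero set of $\fp$, which meets $\TT=(\CC^*)^D$. Hence $\fp=0$. A vertex $z$ used in Lemma~\ref{eliminate} stays outside $\Sq$ afterwards. So its variable is never changed or removed, and it is invertible on $\TT$. Reversing the steps therefore embeds $\TT$ as an open subset of the closure of $V_E$, by Laurent polynomials with non-negative coefficients.

Finally, by Theorem~\ref{leaves} the local flows of the leaf fields preserve every extension variety. Since these fields span the tangent spaces of $\TT$, each extension variety meets $\TT$ in a set which is open in the classical topology. As $\TT$ is connected, $\TT\subset V_E$. This proves (1).

\subsubsection{The divisors outside the torus}

Part (2) of Theorem~\ref{main} follows from part (1), Proposition~\ref{smooth}, Theorem~\ref{leaves} and the next result.

\begin{Proposition}\label{criterion}
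Let $L$ be a smooth irreducible Poisson variety on which every divisor is principal. Let a torus $H$ act on $L$ by Poisson automorphisms, and suppose that its vector fields and the Hamiltonian fields span every tangent space. Suppose that $L$ contains an $H$-stable open torus $\TT$ on which $H$ acts by translations and the bracket is log-canonical with integer coefficients. Then $\mathcal O(L)$ is the upper cluster algebra of a compatible seed of full rank with Laurent polynomial ring $\CC[\TT]$.
\end{Proposition}

\begin{proof}
Let $\Lambda$ be the character lattice of $\TT$, of rank $d$, and write $\{t^\mu,t^\nu\}=\langle\mu,\nu\rangle t^{\mu+\nu}$. Let $\Omega$ be an invariant volume form on $\TT$, and let $\Pi$ be the Poisson bivector. At any point of $L$, some polyvector $\Pi^k\wedge h_1\wedge\dots\wedge h_{d-2k}$ with $h_i\in\operatorname{Lie}H$ is non-zero. It is regular on $L$ and invariant on $\TT$, hence a constant multiple of $\Omega^{-1}$. So $\Omega$ has neither zeros nor poles on $L$.

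Let $L_1,\dots,L_l$ be the prime divisors in $L\setminus\TT$. Let $v_i$ be their valuations, and put $n_i(\mu)=v_i(t^\mu)$. A function with divisor $L_i$ is a unit on $\TT$, hence a monomial up to a scalar. Thus $(n_1,\dots,n_l)\colon\Lambda\to\mathbb Z^l$ is surjective. Choose a basis $\mu_1,\dots,\mu_d$ of $\Lambda$ with $n_i(\mu_j)=\delta_{ij}$, and put $A_j=t^{\mu_j}$.

Fix $i\le l$ and let $K=\ker n_i$. The monomials from $K$ are units at the generic point of $L_i$, and they map $L_i$ dominantly to a subvariety $W$ of $\Spec\CC[K]$. At a general point of $W$ choose local coordinates $f_1,\dots,f_k,g_1,\dots,g_{d-1-k}$ such that the $f_j$ define $W$. Write $f_j=A_i^{a_j}w_j$, where $a_j\ge1$ and $v_i(w_j)=0$. Up to a unit along $L_i$,
$$\Omega=A_i^{a_1+\dots+a_k-1}\,dA_i\wedge dw_1\wedge\dots\wedge dw_k\wedge dg_1\wedge\dots\wedge dg_{d-1-k}.$$
If $k=0$, the $g_j$ are algebraically independent on $L_i$ and $\Omega$ has a pole. So $k\ge1$. As $\Omega$ has no zero, we get $k=a_1=1$, and $w_1$ and the $g_j$ are algebraically independent on $L_i$. Let $f\in\CC[K]$ be an irreducible equation of $W$, and put
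$$\TT_i=\Spec\CC[K][(f/A_i)^{\pm1}].$$
We have shown that the birational map from $L$ to $\TT_i$ sends $L_i$ dominantly to the divisor $f=0$. So $v_i$ is the valuation of this divisor, which is the complement of $\TT\cap\TT_i$ in $\TT_i$. Consequently
\begin{equation}\label{bound}
\CC[\TT]\cap\CC[\TT_i]=\{g\in\CC[\TT]:v_i(g)\ge0\}.
\end{equation}

We claim that $f$ is a binomial. Let $\mathfrak a$ be the space of invariant vector fields spanned by $\operatorname{Lie}H$ and the fields $t^{-\mu}\{t^\mu,-\}$ for $\mu\in K$. By the spanning hypothesis it has codimension at most one in $\operatorname{Lie}\TT$. Its elements are regular at the generic point of $L_i$ and have $A_i$ as an eigenvector, so they are tangent to $L_i$. They therefore map $f$ into $(f)$. Comparing Newton polytopes shows that $f$ is an eigenvector of each of them. Thus the differences of the exponents of $f$ are annihilated by $\mathfrak a$, and so lie on a line. As $f$ is irreducible, it equals $1+c_it^{\epsilon_i}$ up to a unit, with $c_i\in\CC^*$ and $\epsilon_i\in K$ primitive.

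The character $\epsilon_i$ is $H$-invariant and orthogonal to $K$. So $\langle\epsilon_i,-\rangle=d_in_i$ for an integer $d_i$, which is non-zero by the spanning hypothesis. Replacing $\epsilon_i$ by $-\epsilon_i$ if necessary, we have $d_i>0$. The $\epsilon_i$ are linearly independent because the $n_i$ are. After translating the coordinates of $\TT$, we may therefore assume that all $c_i=1$.

Write $\epsilon_i=\sum_jb_{ji}\mu_j$. The matrix $(b_{ji})$ has full rank. For $i,j\le l$ we have $d_jb_{ji}=\langle\epsilon_j,\epsilon_i\rangle$, so its top part is skew-symmetrizable. We obtain a seed with $\hat y_i=t^{\epsilon_i}$, which is compatible with the bracket and whose neighbours have the tori $\TT_i$. Since $L$ is smooth, \eqref{bound} gives
$$\mathcal O(L)=\CC[\TT]\cap\bigcap_{i=1}^l\CC[\TT_i].$$
By Section~\ref{upper}, this is the upper cluster algebra.
\end{proof}

Theorem~\ref{main} is now proved.

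\section{Example}

Let $S$ be an annulus with sufficiently many marked points. Let $X$ and $Y$ be single arcs with separated endpoints which join its two boundary components and cross four times. Number the crossings $1,2,3,4$ from the outer boundary. After exchanging $X$ and $Y$ if necessary, we have $r(i)=u(i)=i+1$ and $\Sq=\{1,2\}$. The bracket is
$$\{x_i,x_{i+1}\}=2x_ix_{i+1},\qquad\{x_i,x_{i+2}\}=2x_ix_{i+2}+2x_{i+1}^2,\qquad\{x_1,x_4\}=2x_1x_4+4x_2x_3 .$$

Applying Lemma~\ref{eliminate} at the crossing $4$ and then at the crossing $3$ gives
$$x_4=t_4,\qquad x_3=t_3,\qquad x_2=t_2+\frac{t_3^2}{t_4},\qquad x_1=t_1+\frac{t_2^2}{t_3}+\frac{2t_2t_3}{t_4}+\frac{t_3^3}{t_4^2},$$
with $\{t_i,t_j\}=2t_it_j$ for $i<j$. Put
$$\Delta_1=x_1x_3-x_2^2=t_1t_3,\qquad\Delta_2=x_2x_4-x_3^2=t_2t_4.$$
The Pfaffian of the bracket is a non-zero multiple of $\Delta_1\Delta_2$, and $H$ acts by scalars. By Theorem~\ref{leaves}, an extension has the generic middle term exactly when $\Delta_1\Delta_2\ne0$. This variety has frozen variables $\Delta_1,\Delta_2$, mutable variables $x_3,x_4$, and exchange relations
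$$x_4\,x_2=\Delta_2+x_3^2,\qquad x_3\,(x_1x_4^2-2x_2x_3x_4+x_3^3)=\Delta_1x_4^2+\Delta_2^2 .$$
Its cluster structure is of Kronecker type. So two arcs with four crossings already give infinitely many clusters.

Setting $t_1=0$ gives the torus of the extension variety $\{\Delta_1=0,\ \Delta_2\ne0\}$. On it $x_3$ is invertible and $x_1=x_2^2/x_3$. Its ring of functions is
$$\CC[x_2,x_4,x_3^{\pm1},\Delta_2^{\pm1}]/(x_2x_4-\Delta_2-x_3^2),$$
a cluster algebra of type $A_1$ in which $x_3$ has become frozen.

For extensions in the opposite direction we have $r(i)=i+1$, $u(i)=i-1$ and $\Sq=\{2,3\}$, and $ru$ fixes both elements of $\Sq$. The function $x_1/x_4$ is $H$-invariant and central, and has non-zero weight for the twist. By ($*$), every extension with $x_1x_4\ne0$ has a band in its middle term.

\end{document}
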